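\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Reg}{\mathcal{R}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Uniform boundedness for highly ramified rational maps]{The $abc$-conjecture and uniform boundedness for highly ramified rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
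We deduce uniform boundedness of preperiodic points, and Silverman's lower bound for the canonical height, from the three-term $abc$-conjecture for all rational maps over a number field whose ramification is concentrated at two rational points. These maps need not be polynomials, and their number of moduli grows linearly with the degree. Any exponent in the $abc$-inequality suffices once the concentration is strong enough.
\end{abstract}

\maketitle

\section{Introduction}

Two conjectures predict that a rational map over a number field has few rational points of small canonical height. The first is due to Morton and Silverman \cite{MS}, and the second to Silverman \cite[Conjecture 4.98]{Silverman}. We state them for $\PP^1$ over a fixed field.

\begin{conj}\label{conj:main}
Let $K$ be a number field and $d\ge2$. There are $B$ and $\kappa>0$ such that for every $f\in K(z)$ of degree $d$:
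\begin{enumerate}
\item[(i)] \textup{(Uniform Boundedness)} $f$ has at most $B$ preperiodic points in $\PP^1(K)$;
\item[(ii)] \textup{(Dynamical Lang)} every other $x\in\PP^1(K)$ satisfies
\[\hh_f(x)\ge\kappa\max\{1,\ h_{\mathcal{M}_d}(f),\ \log N_{K/\QQ}\mathfrak{R}_f\}.\]
\end{enumerate}
Here $h_{\mathcal{M}_d}$ is a height on the moduli space and $\mathfrak{R}_f$ is the minimal resultant.
\end{conj}

Bounds that depend on the number of bad places are known in general \cite{Benedetto,Yap}. Looper \cite{Looper1} removed this dependence for $z^d+c$. She assumed the $abc$-conjecture for $d\ge5$, and a higher-dimensional generalization, the $abcd$-conjecture, for $d\le4$. She went on to treat all polynomials under $abcd$ \cite{Looper2}, and polynomials with a finite superattracting cycle under $abc$ \cite{Looper3}. Ingram \cite{Ingram} had treated certain weighted homogeneous families of polynomials. Zhang \cite{Zhang} recently proved (i) unconditionally for $z^d+c$ with $d\ge4$.

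Much less is known about maps that are not polynomials. Latt\`es maps are covered by the theory of elliptic curves \cite{HS,Merel}, and (i) holds for the twists of a single map \cite{LMT}. The theorem of Ji and Xie \cite{JX} on one-parameter families concerns function fields.

We treat a class of rational maps defined only by its ramification, with no condition on critical orbits or on reduction. The sole arithmetic hypothesis is the $abc$-inequality with some exponent $A\ge1$, denoted $abc(A)$ and recalled in \S\ref{subsec:abc}. The $abc$-conjecture asserts $abc(A)$ for every $A>1$.

\begin{thm}\label{thm:main}
Let $K$ be a number field satisfying $abc(A)$, and let $k\ge0$ and $d>66A(k+1)$. Then both parts of Conjecture \ref{conj:main} hold for the maps $f\in K(z)$ of degree $d$ having two distinct critical points in $\PP^1(K)$ whose ramification indices satisfy
\[e_1+e_2=2d-k.\]
\end{thm}

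Thus $k$ counts the remaining critical points, which are arbitrary, and the maps in question have $k+2$ moduli. The case $k=0$ is that of the \emph{bicritical} maps
\begin{equation}\label{eq:bicrit}
f(z)=\frac{a_1z^d+a_2}{a_3z^d+a_4},\qquad a_i\in K,\quad a_1a_4\ne a_2a_3,
\end{equation}
whose complex dynamics was studied by Milnor \cite{Milnor}. For these we can lower the threshold on $d$, and remove $d$ from the bound.

\begin{thm}\label{thm:bicrit}
Assume the $abc$-conjecture for $K$. Then both parts of Conjecture \ref{conj:main} hold for the maps \eqref{eq:bicrit} when $d\ge16$, and for the polynomials $az^d+c\in K[z]$ when $d\ge5$.
\end{thm}

\begin{thm}\label{thm:alld}
Assume the $abc$-conjecture for $K$, and let $w_K$ be the number of roots of unity in $K$. If $d$ is sufficiently large in terms of $K$, every map \eqref{eq:bicrit} has at most $8w_K+2$ preperiodic points in $\PP^1(K)$. Consequently one bound $B(K)$ serves for all $d\ge16$.
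\end{thm}

For $z^d+c$, conditional bounds independent of $d$ are due to Panraksa \cite{Panraksa} and to Doyle and Hindes \cite{DH}.

\begin{rmk}
The polynomial $az^d+c$ is $K$-conjugate to a monic one only if $a$ is a $(d-1)$-st power in $K$. So the polynomial case of Theorem \ref{thm:bicrit} does not reduce to $z^d+c$, despite the remark following \cite[Theorem 1.2]{Looper1}. It was known under $abcd$ \cite{Looper2}.
\end{rmk}

Our $abc$-triples come from the cross-ratio of three points of small height with a \emph{critical value}. Let $b_1,b_2$ be the images of the two distinguished critical points. At a place of good reduction, $f(x)$ is congruent to $b_i$ only if $x$ is congruent to one of the few preimages of $b_i$, so these places add little to the radical. The bad places are the real difficulty. There the Julia set can have many shapes, and the small points collide with one another. We show that $f$ stretches the Berkovich geodesic between the two critical points by a factor close to $d$, and we use this to bound the frequency of collisions without classifying the shapes. The resulting local inequality involves Green's function terms of uncontrolled sign. These sum over the places to the canonical heights of $b_1,b_2$, which also appear in the heights of the cross-ratios.

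The scheme of passing from local equidistribution to a global contradiction is Looper's \cite{Looper1}. Cross-ratios of small points appear in \cite{Looper2}, where the idea is credited to Benedetto, and ramification at bad places is exploited in \cite{Looper3}. The arguments of \S\ref{sec:equi} are variants of the determinant and energy methods of Baker \cite{Baker} and of Favre and Rivera-Letelier \cite{FRL}; compare also \cite{Yap}. Sections \ref{sec:equi} and \ref{sec:adelic} apply to every rational map. Theorem \ref{thm:alld} has a separate, elementary proof.

These results fall short of the full conjecture. They are conditional, the bounds depend on $K$ and not only on its degree, and we need a fibre with few points, which a general map does not have.

\section{Background}

\subsection{Notation} Throughout, $K$ is a number field, and we write:
\begin{center}
\begin{tabular}{r p{11cm}}
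$M_K$ & the places of $K$, with $|\cdot|_v$ extending a standard absolute value on $\QQ$\\
$r_v$ & $[K_v:\QQ_v]/[K:\QQ]$\\
$u_v$ & $-\log|\pi_v|_v$, for a uniformizer $\pi_v$ at a finite place $v$\\
$h$, $\hh$ & the absolute logarithmic height, and the canonical height of $f$\\
$\|\cdot\|$ & the largest absolute value of a coordinate or coefficient\\
$S_0$ & the places that are archimedean or have residue characteristic at most $d$\\
$t^{+}$, $t^-$ & $\max\{0,t\}$ and $\max\{0,-t\}$
\end{tabular}
\end{center}
Until \S\ref{sec:alld}, implied constants depend only on $K$ and $d$.

\subsection{The $abc$-inequality}\label{subsec:abc}
For $R\in K\setminus\{0,1\}$, let $\rad(R)$ be the sum of $r_vu_v$ over the finite places at which $R$ or $1-R$ is not a unit.

\begin{definition*}
Let $A\ge1$. The field $K$ satisfies $abc(A)$ if there is a constant $C$ such that $h(R)\le A\rad(R)+C$ for all $R\in K\setminus\{0,1\}$.
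\end{definition*}

\subsection{Green's functions}
Let $f\in K(z)$ have degree $d\ge2$, and let $v\in M_K$. Choose a homogeneous lift $F$ over $\CC_v$ with $|\Res F|_v=1$, and put $G(X)=\lim d^{-n}\log\|F^n(X)\|$. For points $x,y$ with lifts $X,Y$, set
\[g_v(x,y)=-\log|X\wedge Y|_v+G(X)+G(Y).\]
This does not depend on the lifts or on the coordinate. We use two standard identities \cite[Chapter 10]{BR}:
\begin{align}
\sum_{v}r_v\,g_v(x,y)&=\hh(x)+\hh(y)\qquad(x\ne y\in\PP^1(K)),\label{eq:global}\\
g_v(f(x),y)&=\sum_{f(a)=y}g_v(x,a)\qquad\text{(with multiplicity)}.\label{eq:pullback}
\end{align}
Formula \eqref{eq:global} remains true when $y$ is summed over a finite Galois-stable set of algebraic points not containing $x$.

For finite $v$, let $\lambda_v$ be the minimum of $2d\log\|F\|$ over all $K_v$-rational coordinates. Then $\lambda_v=u_v\operatorname{ord}_v\mathfrak{R}_f$, so either $\lambda_v=0$ or $\lambda_v\ge u_v$. For archimedean $v$, let $\lambda_v$ be $1$ plus the positive part of the corresponding infimum. Call a $K_v$-rational coordinate \emph{minimal} if $2d\log\|F\|\le\lambda_v$. In such a coordinate the usual resultant identities give $\log\|F(X)\|=d\log\|X\|+O(\lambda_v)$. Hence
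\begin{equation}\label{eq:crude}
G(X)=\log\|X\|+O(\lambda_v),\qquad g_v(x,y)=-\log\frac{|X\wedge Y|_v}{\|X\|\,\|Y\|}+O(\lambda_v)\ge-O(\lambda_v).
\end{equation}
Put $\hf=\hf(f)=\sum_vr_v\lambda_v$. The coordinate ring of $\mathcal{M}_d$ is generated by quotients of invariant forms by powers of the resultant. Therefore $\max\{1,h_{\mathcal{M}_d}(f),\log N_{K/\QQ}\mathfrak{R}_f\}\ll\hf$.

\subsection{Potential theory on the Berkovich tree}
Let $v$ be finite. We give the Berkovich projective line its path metric, and let $\mu$ be the canonical measure of $f$, so that $f^*\mu=d\mu$ and $f_*\mu=\mu$. Integrals with no measure indicated are taken with respect to length, over the whole tree unless a domain is given. The integrands will be supported on countably many segments.

Fix a nonclassical base point $\omega$. A point $z$ lies \emph{beyond} $\zeta$ if $\zeta\in[\omega,z]$. Let $m(\zeta)$ be the $\mu$-mass of the set of points beyond $\zeta$. Moving the base point replaces $m$ by $1-m$ almost everywhere between the two base points, and changes nothing elsewhere. Let $\langle x,y\rangle_\omega$ be the length of $[\omega,x]\cap[\omega,y]$, and put
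\[U_\omega(x)=\int_{[\omega,x]}m=\int\langle x,y\rangle_\omega\,d\mu(y).\]
Since $g_v$ is the normalized Arakelov--Green function of $\mu$ \cite[\S10.2]{BR},
\begin{equation}\label{eq:tree}
g_v(x,y)=\langle x,y\rangle_\omega-U_\omega(x)-U_\omega(y)+\int m^2 .
\end{equation}
This extends $g_v$ to Berkovich points, and \eqref{eq:pullback} still holds. Let $\xi$ be the Gauss point of a minimal coordinate. Comparing \eqref{eq:tree} with the definition of $g_v$ shows that $U_\xi(x)=\log\|X\|-G(X)+\text{const}$. Thus
\begin{equation}\label{eq:Ubound}
\sup U_\omega\ll\lambda_v\quad\text{and}\quad\int m^2\ll\lambda_v\qquad\text{whenever }\operatorname{dist}(\omega,\xi)\ll\lambda_v.
\end{equation}

A \emph{vertex} is the point attached to a disk with centre in $K_v$ and radius in $|K_v^\times|$. The geodesics between points of $\PP^1(K_v)$ form a simplicial tree with these vertices, and its edges have length $u_v$. A \emph{direction} at $\omega$ is a component of the complement of $\omega$.

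\section{Equidistribution of small points}\label{sec:equi}

\begin{definition*}
A \emph{small sequence} is a sequence of maps $f_j\in K(z)$ of degree $d$ and finite sets $T_j\subset\PP^1(K)$ such that $|T_j|\to\infty$ and $\max_{x\in T_j}\hh_{f_j}(x)=o(\hf(f_j))$.
\end{definition*}

Suppose that a family of maps admits no small sequence. Then there are $B$ and $\kappa>0$ such that each member has at most $B$ rational points with $\hh\le\kappa\hf$. Applying this to the orbit of a nonpreperiodic point $x$ gives $\hh(x)\ge\kappa d^{-B}\hf$. So both parts of Conjecture \ref{conj:main} hold for the family, and our task is to rule out small sequences.

Fix a small sequence and drop the index $j$. The notation $o(\cdot)$ refers to $j\to\infty$ and is always uniform in $v$. After shrinking $T$, we may assume that $f$ is injective on $T$. Put $T'=f(T)$. Any subsets of $T\cup T'$ whose sizes tend to infinity again form a small sequence. For a finite set $S$, let $E_v(S)$ be the average of $g_v(x,y)$ over distinct $x,y\in S$.

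\begin{lem}\label{lem:energy}
Every small sequence satisfies $\sum_vr_v|E_v(T)|=o(\hf)$.
\end{lem}

\begin{proof}
By \eqref{eq:global}, $\sum r_vE_v(T)=o(\hf)$. It is therefore enough to show that $E_v(T)\ge-o(\lambda_v)$, which we do as in \cite{Baker}.

Work in a minimal coordinate. Let $D=d^s$, $N=D^2$ and $F^s=(P,Q)$. In homogeneous coordinates $(Z_0,Z_1)$, the $N$ forms
\[Z_0^iZ_1^{D-1-i}P^aQ^{D-1-a}\qquad(0\le i,a<D)\]
have degree $N-1$, and they are independent whenever $P,Q$ are coprime. The resultant is irreducible, so their determinant in the monomial basis is a constant times a power of $\Res(P,Q)$. Taking $(P,Q)=(Z_0^D,Z_1^D)$ shows that the constant is $\pm1$. As $\Res F^s$ is a power of $\Res F$, the determinant has absolute value $1$.

Take $N$ distinct points with lifts $X_i$ of norm $1$. By \eqref{eq:crude}, $\log\|F^s(X_i)\|=DG(X_i)+O(\lambda_v)$. So the logarithm of the absolute value of each form at $X_i$ is at most $(N-1)G(X_i)+O(D\lambda_v)$. Vandermonde's formula gives
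\[\sum_{i<l}\log|X_i\wedge X_l|_v\le(N-1)\sum_iG(X_i)+O(ND\lambda_v).\]
At an archimedean place the additional term $\log N!$ is absorbed because $\lambda_v\ge1$. Thus $E_v\ge-O(\lambda_v/D)$ for sets of size $N$. Averaging over subsets extends this to all larger sets.
\end{proof}

The next lemma recovers $\lambda_v$ from finitely many values of $g_v$.

\begin{lem}\label{lem:interp}
Let $x_1,\dots,x_{d+3}\in\PP^1(K)$ be distinct, and put
\[\Theta=\sum_{i\ne l}\big(|g_v(x_i,x_l)|+g_v(x_i,f(x_l))^-\big).\]
Then $\lambda_v\ll\Theta$ for finite $v$, and $\lambda_v\ll\Theta+1$ for archimedean $v$.
\end{lem}

\begin{proof}
Choose the coordinate in which $x_1,x_2,x_3$ are $\infty,0,1$. Take lifts $X_1=(1,0)$ and $X_l=(x_l,1)$ for $l\ge2$. Then $G(X_i)+G(X_l)=g_v(x_i,x_l)$ when $i=1<l$ or $(i,l)=(2,3)$. Hence $|G(X_l)|\ll\Theta$ for all $l$, and so $\big|\log|x_i-x_l|_v\big|\ll\Theta$ for $2\le i<l$. For $i\le2$ and $l\ge3$,
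\[\log|X_i\wedge F(X_l)|_v=G(X_i)+dG(X_l)-g_v(x_i,f(x_l))\le O(\Theta).\]
This bounds both components of $F$ at $d+1$ points. Lagrange interpolation now bounds $\log\|F\|$.
\end{proof}

It follows that no single place carries a positive share of $\hf$. This is the analogue for rational maps of \cite[Proposition 4.1]{Looper1}.

\begin{prop}\label{prop:oneplace}
We have $\hf\to\infty$, and $\lambda_v=o(\hf)$ for each fixed place $v$.
\end{prop}

\begin{proof}
Suppose that $\hf$ is bounded along a subsequence, and fix an archimedean place $v$. By \eqref{eq:crude} and the compactness of $\PP^1(\CC)$, there are distinct $x,y\in T$ with $g_v(x,y)\to\infty$. The other places contribute at least $-O(1)$ to \eqref{eq:global}, which is a contradiction.

Now fix any $v$ and any $\eta>0$, and order $T$. Colour a pair $x<y$ according to which of the following hold:
\[g_v(x,y)>\eta\hf,\quad g_v(x,y)<-\eta\hf,\quad g_v(x,f(y))<-\eta\hf,\quad g_v(y,f(x))<-\eta\hf.\]
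Ramsey's theorem gives monochromatic subsets $S\subset T$ of even size tending to infinity. By Lemma \ref{lem:energy}, the first two conditions eventually fail on $S$.

Let $S_1,S_2$ be the lower and upper halves of $S$. If the third condition held infinitely often, then $S_1$ and $f(S_2)$ would be disjoint, and $E_v(S_1)$, $E_v(f(S_2))$, $E_v(S_1\cup f(S_2))$ could not all be $o(\hf)$. This contradicts Lemma \ref{lem:energy}. The fourth condition is excluded in the same way. Lemma \ref{lem:interp}, applied to points of $S$, gives $\lambda_v\ll1+\eta\hf$.
\end{proof}

Choose positive $\epsilon=\epsilon_j\to0$ with $\sum r_v(|E_v(T)|+|E_v(T')|)\le\epsilon^2\hf$.

\begin{definition*}
A place $v\notin S_0$ is \emph{good} if $\lambda_v=0$. It is \emph{regular} if $\lambda_v>0$ and $|E_v(T)|+|E_v(T')|\le\epsilon\lambda_v$. All other places, including those in $S_0$, are \emph{negligible}. We write $\Reg$ for the set of regular places.
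\end{definition*}

The choice of $\epsilon$ and Proposition \ref{prop:oneplace} give
\begin{equation}\label{eq:negl}
\sum_{v\text{ negligible}}r_v\lambda_v=o(\hf),\qquad\sum_{v\text{ negligible and finite}}r_vu_v=o(\hf).
\end{equation}

At a regular place the small points imitate $\mu$. Let $S$ be $T$ or $T'$. For $r\le3$, let $\nu_r(\zeta)$ be the probability that $r$ distinct random points of $S$ all lie beyond $\zeta$, and write $\nu=\nu_1$.

\begin{prop}\label{prop:equi}
Let $v$ be regular, and suppose that $\operatorname{dist}(\omega,\xi)\ll\lambda_v$. Then:
\begin{enumerate}
\item[(i)] $\int_I|\nu-m|=o(\lambda_v+|I|)$, uniformly over segments $I$ of finite length $|I|$;
\item[(ii)] $\int|\nu-m|\,m$, $\int|\nu_2-m^2|$ and $\int|\nu_3-m^3|$ are all $o(\lambda_v)$;
\item[(iii)] $\avg_{x\in S}g_v(x,a)\ge-o(\lambda_v)$, uniformly over $a\in\PP^1(\CC_v)\setminus S$.
\end{enumerate}
The integral in \textup{(i)} does not depend on the base point.
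\end{prop}

\begin{proof}
Fix $s$, and let $\theta=d^{-s}/2$ and $Y=\{m\ge\theta\}$. We first claim that for every $z$,
\begin{equation}\label{eq:tail}
\int_{[\omega,z]\setminus Y}m\ll\theta\lambda_v.
\end{equation}
The segment $[\omega,\xi]$ contributes $O(\theta\lambda_v)$, so we may take $\omega=\xi$. Define $m_s$ and $U_s$ like $m$ and $U_\xi$, using the measure $d^{-s}(f^s)^*\delta_\xi$. Then $m_s$ takes values in $d^{-s}\ZZ$, and
\[U_s(x)=\log\|X\|-d^{-s}\log\|F^s(X)\|+\text{const}.\]
By \eqref{eq:crude}, $U_\xi-U_s$ has oscillation $O(\theta\lambda_v)$. Split $[\xi,z]\setminus Y$ into the segment where $m_s>0$ and the segment where $m_s=0$. On the first $m\le m_s-m$, and on the second $m=m-m_s$. Each integral is thus at most the oscillation, which proves \eqref{eq:tail}.

Averaging \eqref{eq:tail} over $z$ shows that $\int_{Y^c}\nu m$ and $\int_{Y^c}m^2$ are $O(\theta\lambda_v)$. By \eqref{eq:Ubound}, the length of $Y$ is $O(\theta^{-2}\lambda_v)$. Also $\nu_r=\nu^r+O(1/|S|)$. By \eqref{eq:tree}, $E_v(S)=\int(\nu_2-2\nu m+m^2)$. Regularity therefore gives, for large $j$,
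\begin{equation}\label{eq:L2}
\int_Y(\nu-m)^2+\int_{Y^c}\nu_2\ll\theta\lambda_v.
\end{equation}

On $Y$, apply the Cauchy--Schwarz inequality to \eqref{eq:L2}, using \eqref{eq:Ubound} and $|\nu^r-m^r|\ll|\nu-m|(\nu+m)$ for $r=2,3$. Off $Y$, use $\nu_3\le\nu_2$ and $\nu\le\sqrt\theta+1/|S|+\nu_2/\sqrt\theta$. For large $j$, the integral in (i) is then $O(\sqrt\theta(\lambda_v+|I|))$, and those in (ii) are $O(\sqrt\theta\lambda_v)$. Since $\theta$ can be taken arbitrarily small, (i) and (ii) follow.

Finally, \eqref{eq:tree} gives
\[\avg_{x\in S}g_v(x,a)=\int_{[\omega,a]}(\nu-m)-\int(\nu-m)m.\]
The set $[\omega,a]\cap Y$ is a segment of length $O(\lambda_v/\theta)$. So (iii) follows from (i), (ii) and \eqref{eq:tail}.
\end{proof}

Put $\rho_v=\int\min\{m,1-m\}^2$. This does not depend on the base point.

\begin{cor}\label{cor:rho}
We have $\sum_{v\in\Reg}r_v\rho_v\gg\hf$ for large $j$.
\end{cor}

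\begin{proof}
Let $v$ be regular. Seen from $\xi$, the set $\{m>1/2\}$ is a segment of length $O(\lambda_v)$. Take its far endpoint as the base point $\omega$; we call it a \emph{barycentre}. Then $m\le1/2$ almost everywhere, so $\int m^2=\rho_v$. By Proposition \ref{prop:equi}(ii), the average of $U_\omega$ over $T$ or $T'$ is $\rho_v+o(\lambda_v)$.

Now $g_v(x,y)^-\le U_\omega(x)+U_\omega(y)$ and $|g_v|=g_v+2g_v^-$. Averaging Lemma \ref{lem:interp} over tuples from $T$ gives $\lambda_v\ll\rho_v+o(\lambda_v)$. Sum over $\Reg$ and use \eqref{eq:negl}.
\end{proof}

\section{Adelic properties of cross-ratios}\label{sec:adelic}

Let $b=b_j\in\PP^1(K)\setminus T'$. For distinct $x,y,z\in T'$, choose $K$-rational lifts $X,Y,Z,V$ of $x,y,z,b$, and put
\[\Pi_1=(X\wedge V)(Y\wedge Z),\qquad\Pi_2=(Y\wedge V)(Z\wedge X),\qquad\Pi_3=(Z\wedge V)(X\wedge Y).\]
These sum to zero, and $R_b=-\Pi_1/\Pi_2\in K\setminus\{0,1\}$ is a cross-ratio of the four points. Let $\sigma_1=g_v(x,b)+g_v(y,z)$, and define $\sigma_2,\sigma_3$ cyclically. Then $\sigma_i+\log|\Pi_i|_v$ is independent of $i$.

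At a finite place, consider $\langle x,b\rangle_\omega+\langle y,z\rangle_\omega$ and its two cyclic variants as integrals over the tree. A point with three or four of $x,y,z,b$ beyond it contributes $1$ or $2$, respectively, to each integrand. The points with exactly two of them beyond form, up to finitely many points, a single segment. This segment contributes to just one of the three integrals. We call it the \emph{middle segment} and denote its length by $\ell_v(b)$. By \eqref{eq:tree}, $v$ contributes to $\rad(R_b)$ exactly when $\ell_v(b)>0$.

Averages and probabilities below are over ordered triples of distinct points of $T'$. Put
\[p_v(b)=\operatorname{Prob}(\ell_v(b)>0),\qquad\Lambda_v(b)=\int m_b^2(1-m_b),\]
where $m_b$ is the mass on the side away from $b$. That is, $m_b=1-m$ on $[\omega,b]$ and $m_b=m$ elsewhere.

\begin{prop}\label{prop:adelic}
Let $n(b)$ be the number of distinct points in $f^{-1}(b)$. Then
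\begin{align}
\avg h(R_b)&\ge\hh(b)+\sum_{v\in\Reg}r_v\Lambda_v(b)-o(\hf),\label{eq:height}\\
\avg\rad(R_b)&\le\frac{3n(b)}{d}\,\hh(b)+\sum_{v\in\Reg}r_vu_v\,p_v(b)+o(\hf).\label{eq:radical}
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:global} and the product formula,
\[h(R_b)+\log2\ge h(\Pi_1:\Pi_2:\Pi_3)=\hh(x)+\hh(y)+\hh(z)+\hh(b)-\sum_vr_v\min_i\sigma_i.\]
In a minimal coordinate, the chordal distance from $b$ to one of $x,y$ is at least that from $x$ to $y$, up to a constant factor if $v$ is archimedean. So \eqref{eq:crude} gives
\[\min_i\sigma_i\le g_v(x,y)+g_v(y,z)+g_v(z,x)+O(\lambda_v).\]
By Lemma \ref{lem:energy} and \eqref{eq:negl}, the good and negligible places contribute at most $o(\hf)$ to the average of $\sum r_v\min_i\sigma_i$.

At a regular place, take $\omega=\xi$. The description above and Proposition \ref{prop:equi}(ii) give
\begin{align*}
\avg\min_i\sigma_i&=\int_{[\omega,b]^c}\nu_3+\int_{[\omega,b]}(3\nu_2-\nu_3)-3\int\nu m-\int_{[\omega,b]}m+2\int m^2\\
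&=-\int_{[\omega,b]^c}m^2(1-m)-\int_{[\omega,b]}m(1-m)^2+o(\lambda_v)=-\Lambda_v(b)+o(\lambda_v).
\end{align*}
This proves \eqref{eq:height}.

By \eqref{eq:negl}, only the good places need attention in \eqref{eq:radical}. Let $\mathcal{Z}$ be the set $f^{-1}(b)$, without multiplicities. For $t\in T$, put $\psi_v(t)=\sum_{a\in\mathcal{Z}}g_v(t,a)$. At a good place, Gauss's lemma shows that $\psi_v(t)$ is a nonnegative integer multiple of $u_v$. By \eqref{eq:pullback}, it is positive if $f(t)\equiv b$ in a minimal coordinate. If $\ell_v(b)>0$, then two of $x,y,z,b$ are congruent. Hence
\[u_vp_v(b)\le3\avg_{t\in T}\psi_v(t)+3E_v(T').\]
Every $a\in\mathcal{Z}$ has $\hh(a)=\hh(b)/d$, so
\[\sum_{v\in M_K}r_v\avg_{t\in T}\psi_v(t)=n(b)\hh(b)/d+o(\hf).\]
The regular places contribute at least $-o(\hf)$ to this sum by Proposition \ref{prop:equi}(iii). So do the negligible places, by \eqref{eq:crude} and \eqref{eq:negl}. Together with Lemma \ref{lem:energy}, this proves \eqref{eq:radical}.
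\end{proof}

We also record that by \eqref{eq:global}, \eqref{eq:crude} and \eqref{eq:negl}, any distinct $a,a'\in\PP^1(K)$ satisfy
\begin{equation}\label{eq:pair}
\sum_{v\in\Reg}r_v\,g_v(a,a')\le\hh(a)+\hh(a')+o(\hf).
\end{equation}

\section{The critical axis}\label{sec:axis}

From now on $f$ has distinct critical points $c_1,c_2\in\PP^1(K)$ with $e_1+e_2=2d-k$. Put
\[\delta=(k+1)/d,\]
and assume $\delta<1/2$. The critical values $b_i=f(c_i)$ are distinct because $e_1+e_2>d$, and $n(b_i)\le d-e_i+1\le\delta d$. Choose coordinates on the source and, separately, on the target so that $c_1,b_1$ are $0$ and $c_2,b_2$ are $\infty$. Then
\[f=z^{e_1}P(z)/Q(z),\qquad\deg P=d-e_1,\quad\deg Q=d-e_2.\]

Fix a place $v\notin S_0$, and let $L=[c_1,c_2]$ and $L'=[b_1,b_2]$. Take a base point $\omega\in L$, and let $D_i$ be the direction at $\omega$ containing $c_i$. We write $m$ for masses seen from $\omega$, and $m'$ for masses seen from $\omega'=f(\omega)$.

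\begin{lem}\label{lem:shape}
\begin{enumerate}
\item[(i)] The map $f$ sends $L$ homeomorphically onto $L'$, multiplying lengths by factors between $d-k$ and $d$.
\item[(ii)] For $\zeta,\tilde\zeta\in L\cap D_i$,
\begin{gather*}
(1-\delta)\,m'(f\zeta)\le m(\zeta)\le m'(f\zeta)+\delta,\\
(1-\delta)\,|m'(f\zeta)-m'(f\tilde\zeta)|\le|m(\zeta)-m(\tilde\zeta)|.
\end{gather*}
\item[(iii)] Each component of the complement of $L$ has $\mu$-mass at most $\delta$.
\item[(iv)] We have $e_i\,U_\omega(c_i)\le d\int_{D_i}m^2+U_{\omega'}(b_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta\in L$ correspond to a radius $r$ that is not the absolute value of a zero or pole of $f$. Let $n_0,n_\infty$ count the zeros and poles in $|z|<r$. Then $e_1\le n_0\le d$ and $0\le n_\infty\le d-e_2$. Near the circle $|z|=r$, the map $f$ is a monomial of degree $n_0-n_\infty\in[d-k,d]$ times a function congruent to $1$. This proves (i).

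For (ii), we may take $i=1$ by symmetry. A point on the $b_1$-side of $f\zeta$ has $n_0$ preimages in $|z|<r$, and a point on the $b_2$-side has $n_\infty$. Since $f^*\mu=d\mu$, for all but countably many $\zeta\in L\cap D_1$ we have
\[d\,m(\zeta)=n_0\,m'(f\zeta)+n_\infty\,(1-m'(f\zeta)).\]
This gives the first assertion. It also gives the second, because $n_0$, $n_\infty$ and $m'\circ f$ are nondecreasing in $r$ and $n_0-n_\infty\ge d-k$. The remaining $\zeta$ follow by one-sided continuity.

A component of the complement of $L$ is an open disk $|z-a|<|a|$, and after scaling we may take $a=1$. The fibre of a classical point is cut out by a polynomial $\alpha z^{e_1}P-\beta Q$ with at most $k+2$ terms. Its exponents are distinct in the residue field, since $v\notin S_0$. By Vandermonde's formula, its normalized reduction vanishes at $1$ to order at most $k+1$. So every classical point has at most $k+1$ preimages in the disk. The same holds for every Berkovich point, by lower semicontinuity of this count. Now $f^*\mu=d\mu$ gives (iii).

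Finally, subtract from \eqref{eq:pullback}, with $y=b_i$, its value at $x=\omega$. By \eqref{eq:tree},
\[\langle f(x),b_i\rangle_{\omega'}-U_{\omega'}(f(x))=\sum_{f(a)=b_i}\langle x,a\rangle_\omega-d\,U_\omega(x).\]
Hence $e_i\langle x,c_i\rangle_\omega\le d\,U_\omega(x)+\langle f(x),b_i\rangle_{\omega'}$. Integrating over $D_i$ against $\mu$, and using $f_*\mu=\mu$, gives (iv).
\end{proof}

The following quantities do not depend on $\omega\in L$:
\[\Gamma_v=\int_{(L')^c}m'^2,\quad\Delta_v=\int_{L'}m'(1-m'),\quad J_v=\int_{(L')^c}m'^2(1-m'),\quad W_v=\Delta_v+2J_v.\]
Note that $\min\{t,1-t\}^2$ is at most $t(1-t)$ and at most $2t^2(1-t)$ on $[0,1]$. This, \eqref{eq:tree} and the definitions give
\begin{equation}\label{eq:W}
g_v(b_1,b_2)=\Gamma_v-\Delta_v,\qquad\Lambda_v(b_1)+\Lambda_v(b_2)=W_v,\qquad\rho_v\le W_v.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Suppose that there is a small sequence of maps as in Theorem \ref{thm:main}. Then $\delta<1/(66A)\le1/66$. Discard the boundedly many points of $T$ that map into $\{c_1,c_2,b_1,b_2\}$. The main step is the following local estimate.

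\begin{prop}\label{prop:local}
For every regular place $v$ and for $i=1,2$,
\[u_v\,p_v(b_i)\le3g_v(c_1,c_2)+4\delta\,g_v(b_1,b_2)+33\delta\,W_v+o(\lambda_v).\]
\end{prop}

\begin{proof}
We omit $v$ from the notation, and write $\lesssim$ for an inequality that holds up to $o(\lambda)$. Recall that $u\le\lambda$. The functions $\nu_r$ refer to $T'$.

\emph{Step 1: the base point.} The points of $T'$ project to vertices of $L$. Let $\omega$ be a vertex that is a median of these projections. Then the proportion $s_i$ of $T'$ lying in $D_i$ is at most $1/2$.

Consider the segment $[\xi,\omega]$, seen from $\xi$. If $\xi\in D_1\cup D_2$, then $\nu\ge1/2$ on it. Otherwise the $\mu$-mass beyond each of its points is at least $1-\delta$, by Lemma \ref{lem:shape}(iii). In both cases \eqref{eq:Ubound} and Proposition \ref{prop:equi}(i) give $\operatorname{dist}(\omega,\xi)\ll\lambda$. So Proposition \ref{prop:equi} applies with base point $\omega$.

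\emph{Step 2: potentials.} Put
\[a=\int_Lm,\qquad a'=\int_{L'}m',\qquad\rho_0=\int_{(D_1\cup D_2)^c}m^2.\]
The set $\{m>1/2\}$ is a segment of $L$ of length $O(\lambda)$, and $\nu\le1/2$ on it away from $\omega$. Hence $\int(m-\frac12)^+=o(\lambda)$, and so $\int m^2\lesssim\rho\le W$. Let $\beta=1/(2-2\delta)$. Lemma \ref{lem:shape}(i) and (ii) give $\int_{L'}(m'-\beta)^+=o(\lambda)$. Therefore $(1-\beta)a'\lesssim\Delta\le W$. As $1/d\le\delta$, it follows that
\begin{equation}\label{eq:aprime}
\frac{a'}{(1-\delta)d}\lesssim\frac{2\delta W}{1-2\delta}\le2.1\,\delta W.
\end{equation}
Summing Lemma \ref{lem:shape}(iv) over $i$ gives $(1-\delta)a\le\int m^2-\rho_0+a'/d$. By \eqref{eq:tree}, $g(c_1,c_2)=\int m^2-a$. We conclude that
\begin{equation}\label{eq:rho0}
a\lesssim1.05\,W,\qquad\rho_0\le g(c_1,c_2)+\delta a+a'/d\lesssim g(c_1,c_2)+3.15\,\delta W.
\end{equation}

\emph{Step 3: stretching.} Let $I_i\subset L$ be the edge of length $u$ leading from $\omega$ into $D_i$, and let $\zeta_i$ be its midpoint. Since $T'$ consists of $K$-rational points, $\nu$ is constant on $I_i\setminus\{\omega\}$, equal to $s_i$. Thus $\int_{I_i}|m-s_i|=o(\lambda)$. The best constant $L^1$-approximation to a monotone function is its value at the midpoint. Hence $\int_{I_i}|m-m(\zeta_i)|$ and $u|m(\zeta_i)-s_i|$ are also $o(\lambda)$.

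Put $q_i=m'(f\zeta_i)$ and $q=u(q_1+q_2)$. Lemma \ref{lem:shape}(i) and (ii) yield
\begin{equation}\label{eq:flat}
\int_{f(I_i)}|m'-q_i|=o(\lambda),\qquad us_i\lesssim uq_i+\delta u.
\end{equation}
So $m'$ is nearly constant on $f(I_i)$, a segment of length at least $(1-\delta)du$. This gives $(1-\delta)d\,q\lesssim a'$, and \eqref{eq:aprime} implies
\begin{equation}\label{eq:q}
q\lesssim2.1\,\delta W.
\end{equation}

\emph{Step 4: collisions.} If $\ell(b_i)>0$ for a triple $x,y,z$, then one of the following events occurs:
\begin{enumerate}
\item[$\mathcal{E}_1$:] the projections of $x,y,z$ to $L'$ are not all equal;
\item[$\mathcal{E}_2$:] two of $x,y,z$ lie in the same direction at $\omega$;
\item[$\mathcal{E}_3$:] $\omega\notin L'$, and one of $x,y,z$ lies in the direction $D_*$ at $\omega$ that contains $L'$.
\end{enumerate}
Indeed, if $\mathcal{E}_2$ fails, then $b_i$ shares a direction at $\omega$ with exactly one of the three points. This gives $\mathcal{E}_3$ if $\omega\notin L'$, and $\mathcal{E}_1$ if $\omega\in L'$.

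The projections to $L'$ are vertices. In the event $\mathcal{E}_1$, one of them therefore lies at distance at least $u/2$ from $\omega'$. Apply Proposition \ref{prop:equi}(i) and \eqref{eq:flat} to the initial segments of length $u/2$ of $f(I_1)$ and $f(I_2)$. This gives
\[u\operatorname{Prob}(\mathcal{E}_1)\lesssim3q\lesssim6.3\,\delta W.\]

Two points of $T'$ in the same direction at $\omega$ satisfy $\langle x,y\rangle_\omega\ge u$. So by Proposition \ref{prop:equi}(ii), the directions other than $D_1,D_2$ contribute at most $3\rho_0+o(\lambda)$ to $u\operatorname{Prob}(\mathcal{E}_2)$. The directions $D_1,D_2$ contribute at most $3u(s_1^2+s_2^2)$. Now $s_i\le1/2$ and $u(s_1+s_2)\lesssim a$, so \eqref{eq:flat} gives $u(s_1^2+s_2^2)\lesssim q/2+\delta a$. By \eqref{eq:rho0} and \eqref{eq:q},
\[u\operatorname{Prob}(\mathcal{E}_2)\lesssim3g(c_1,c_2)+15.75\,\delta W.\]

Suppose that $\omega\notin L'$. Let $s$ be the proportion of $T'$ in $D_*$, and let $I$ be the first edge of the path from $\omega$ to $L'$. Almost everywhere on $I$ we have $\nu=s$ and $m'=1-m$. Thus
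\[u(1-2s)\lesssim\int_I(1-m)^2\le\Gamma.\]
Moreover $us\lesssim\delta u+q$. This follows from \eqref{eq:flat} if $D_*$ is $D_1$ or $D_2$, and from Lemma \ref{lem:shape}(iii) otherwise. Combining the two bounds gives $(1-2\delta)us\lesssim\delta\Gamma+q$, so
\[u\operatorname{Prob}(\mathcal{E}_3)\le3us\lesssim4\delta\,\Gamma+6.5\,\delta W.\]

Add the three estimates, and use $\Gamma\le g(b_1,b_2)+W$ from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $H=\hh(b_1)+\hh(b_2)$ and $W=\sum_{v\in\Reg}r_vW_v$. Then $\hh(c_1)+\hh(c_2)=H/d\le\delta H$. By \eqref{eq:height} and \eqref{eq:W},
\[\avg\big(h(R_{b_1})+h(R_{b_2})\big)\ge H+W-o(\hf).\]
By \eqref{eq:radical}, Proposition \ref{prop:local} and \eqref{eq:pair},
\begin{align*}
\avg\big(\rad(R_{b_1})+\rad(R_{b_2})\big)&\le3\delta H+2(3\delta H+4\delta H+33\delta W)+o(\hf)\\
&\le66\delta(H+W)+o(\hf).
\end{align*}
Since $\hf\to\infty$, the inequality $abc(A)$ gives $(1-66A\delta)(H+W)\le o(\hf)$. But $66A\delta<1$, and $W\gg\hf$ by \eqref{eq:W} and Corollary \ref{cor:rho}. This contradiction shows that there is no small sequence.
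\end{proof}

\section{Proof of Theorem \ref{thm:bicrit}}

When $k=0$, the estimates of Lemma \ref{lem:shape} become identities, and a more economical count is possible.

\begin{proof}[Proof of Theorem \ref{thm:bicrit}]
Take a small sequence of maps \eqref{eq:bicrit}, with $b_1,b_2\notin T'$. Let $v$ be regular. In the coordinates of \S\ref{sec:axis}, $f$ is a multiple of $z^d$. It multiplies lengths on $L$ by $d$, and $m=m'\circ f$ there. Since $v\nmid d$, each component of the complement of $L'$ is the isometric image of exactly $d$ components of the complement of $L$. On these, $m=(m'\circ f)/d$. Hence
\begin{equation}\label{eq:exact}
\int_Lm(1-m)=\frac{\Delta_v}{d},\qquad\int_{L^c}m^2=\frac{\Gamma_v}{d},\qquad\int_{L^c}m^3=\frac{\Gamma_v-J_v}{d^2}.
\end{equation}

Let $\omega$ be a barycentre. It lies on $L$ by Lemma \ref{lem:shape}(iii). By \eqref{eq:tree} and \eqref{eq:Ubound}, $g_v(\omega,\cdot)\le O(\lambda_v)$. So \eqref{eq:pullback} gives $g_v(\omega',\omega')\le O(\lambda_v)$, that is, $\operatorname{dist}(\omega',\xi)\ll\lambda_v$. We may therefore apply Proposition \ref{prop:equi} with base point $\omega'$.

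Write $\ell_v(b_i)=\ell_i+\ell_0$, where $\ell_i$ is the length of the part of the middle segment lying on $L'$. The remainder $\ell_0$ does not depend on $i$. It is a multiple of $u_v$, and
\[\avg\ell_0=3\int_{(L')^c}(\nu_2-\nu_3)=3J_v+o(\lambda_v).\]
The points of $T'=f(T)$ project to images of vertices of $L$, so $\ell_i$ is a multiple of $du_v$.

Fix $M\ge1$, and let $I$ be the part of $L'$ within $M\lambda_v$ of $\omega'$. For large $j$ we have $\int_I\nu\ll\lambda_v$, so only a proportion $O(1/M)$ of $T'$ projects outside $I$. The triples projecting into $I$ contribute at most $3\int_I(\nu-\nu_2)\le3\Delta_v+o(\lambda_v)$ to the average of $\ell_1+\ell_2$. Since $M$ is arbitrary and $u_v\le\lambda_v$,
\begin{equation}\label{eq:bilocal}
u_v\sum_{i=1}^2\operatorname{Prob}(\ell_i>0)\le\frac{3\Delta_v}{d}+o(\lambda_v),\qquad u_v\operatorname{Prob}(\ell_0>0)\le3J_v+o(\lambda_v).
\end{equation}

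Next we bound $J_v$ by splitting its domain of integration in three. On $L$, the integrand is at most $m(1-m)$. Off $L$, where $m'=m$, it is at most $m^2$. Off $L$, where $m'=1-m$, it is at most $m'^2/d$, because $m\le1/d$. By \eqref{eq:exact},
\[J_v\le(\Delta_v+2\Gamma_v)/d.\]
Let $\Gamma,\Delta,J$ be the sums of $r_v\Gamma_v,r_v\Delta_v,r_vJ_v$ over $\Reg$, and put $H=\hh(b_1)+\hh(b_2)+\Delta$. Then $\Delta\le H$, and $\Gamma\le H+o(\hf)$ by \eqref{eq:pair} and \eqref{eq:W}. So $J\le3H/d+o(\hf)$. In particular $H\gg\hf$, by \eqref{eq:W} and Corollary \ref{cor:rho}.

Apply $abc(A)$ to $R_{b_1}$ and $R_{b_2}$. Proposition \ref{prop:adelic} and \eqref{eq:bilocal} give
\[H+2J\le A(3H/d+6J)+o(\hf).\]
This forces $d\le21A-6$, which fails for $d\ge16$ and $A$ close to $1$.

Finally, let $f=az^d+c$, with $c_2=b_2=\infty$. Over $\CC_v$, conjugate $f$ to $z^d+\tilde c$. If $|\tilde c|_v\le1$, then $\mu$ is a point mass. Otherwise $\mu$ is supported on classical points of absolute value $|\tilde c|_v^{1/d}$, while $L'=[\tilde c,\infty]$. In both cases, almost every point with $0<m<1$ lies off $L\cup L'$ and has $m'=m$. So $\Delta_v=0$ and $J_v=\int_{L^c}(m^2-m^3)$. Then \eqref{eq:exact} gives $J_v=\Gamma_v/(d+1)$.

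Now $H=\hh(b_1)\gg\hf$ and $J\le H/(d+1)+o(\hf)$. Applying $abc(A)$ to $R_{b_1}$ alone gives
\[H+J\le A(3H/d+3J)+o(\hf).\]
This forces $1\le3A/d+(3A-1)/(d+1)$, which fails for $d\ge5$ and $A$ close to $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:alld}}\label{sec:alld}

For bicritical maps of very large degree, the pigeonhole principle can replace potential theory. In this section implied constants depend only on $K$.

\begin{proof}[Proof of Theorem \ref{thm:alld}]
Fix $A$ with $1<A<7/6$. Let $f$ be as in \eqref{eq:bicrit}, with $b_1=f(0)$ and $b_2=f(\infty)$. Let $T$ be the finite set of its preperiodic points in $K^\times$, and suppose that $|T|>8w_K$. After scaling, we may assume $1\in T$. Put
\[\eta=\max_{x\in T}h(x),\qquad\beta=h(b_1)+h(b_2).\]
For $x,y\in T$ we have, with arbitrary lifts of the four points on the right,
\begin{equation}\label{eq:power}
\left(\frac xy\right)^d=\frac{(f(x)\wedge b_1)(f(y)\wedge b_2)}{(f(x)\wedge b_2)(f(y)\wedge b_1)}.
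\end{equation}
Since $f(T)\subset T\cup\{0,\infty\}$, taking $y=1$ gives
\begin{equation}\label{eq:eta}
d\eta\le\beta+2\eta+\log4.
\end{equation}

The map $f$ is at most $w_K$-to-one on $K^\times$. So there are $x_1,\dots,x_7\in T$ whose images $y_1,\dots,y_7$ are distinct and lie in $T$. None of them equals $b_1$ or $b_2$. Give each finite place the weight $r_vu_v$. Let $S$ be the set of finite places at which some $x_i$, $y_i$ or $y_i-y_l$ $(i\ne l)$ is not a unit. Its weight is $O(\eta+1)$.

Let $v\notin S$ be finite, and suppose that $y_i$ is congruent modulo $v$ to one of $b_1,b_2$. For $l\ne i$, the left side of \eqref{eq:power} at $(x_i,x_l)$ is a unit, and $y_l\not\equiv y_i$. Hence $y_i$ is congruent to both $b_1$ and $b_2$. The seven sets
\[S_i=\{v\notin S:\ b_1\equiv b_2\equiv y_i\bmod v\}\]
are disjoint, and their total weight is at most $\beta+\log2$. Number them so that $S_1,S_2,S_3$ have the smallest weights.

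Let $R_i$ be the cross-ratio of $y_1,y_2,y_3,b_i$. Only places in $S\cup S_1\cup S_2\cup S_3$ contribute to its radical. Also, $b_i$ is the image of $R_i$ under a M\"obius transformation of height $O(\eta+1)$. Therefore
\[\rad(R_i)\le\tfrac37\beta+O(\eta+1),\qquad h(R_i)\ge h(b_i)-O(\eta+1).\]
Applying $abc(A)$ to $R_1$ and $R_2$ gives $(1-6A/7)\beta\ll\eta+1$. By \eqref{eq:eta}, $d\eta\ll\eta+1$, so $\eta\ll1/d$ for large $d$.

By Northcott's theorem, $\eta=0$ once $d$ is large enough. Then $T$ consists of roots of unity, contradicting $|T|>8w_K$. Allowing for $0$ and $\infty$, we obtain the bound $8w_K+2$. Theorem \ref{thm:bicrit} covers the finitely many remaining degrees $d\ge16$.
\end{proof}

\end{document}
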